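\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On the asymptotics of mean curvature flow at a cylindrical singularity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We give a short proof of Zhou Gang's description of a mean curvature flow whose rescalings converge to the cylinder $\R^3\times\mathbb{S}^1$. From the theory of the flow we use only Huisken's monotonicity formula, Brakke compactness and White's regularity theorem. No rate of convergence is taken from elsewhere, and there is no pseudolocality, moving coordinate system or induction on the graphical radius. One estimate in the original statement is incorrect by a factor $\ln\tau$. We prove this, and we recover the stated rate $\tau^{-2}$ by adding the missing term to the profile. All the other assertions are proved as stated or in a stronger form.

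\tableofcontents

\section{Introduction}

Let $\Sigma_t\subset\R^5$, $0\le t<T$, be a smooth proper family of embedded hypersurfaces without boundary, moving by mean curvature flow (MCF),
\begin{align}
\partial_t x=\vec H .
\end{align}
The Gaussian areas of Huisken \cite{Hu} and the entropy of Colding and Minicozzi \cite{CM12} are
\begin{align}
F_{x_0,r}(\Sigma):=(4\pi r^2)^{-2}\int_\Sigma e^{-\frac{|x-x_0|^2}{4r^2}},\qquad
\lambda(\Sigma):=\sup_{x_0,r}F_{x_0,r}(\Sigma).
\end{align}
A singularity at $(0,T)$ is studied through the rescaled MCF
\begin{align}
M_\tau:=(T-t)^{-\frac12}\Sigma_t,\qquad \tau:=-\ln(T-t).
\end{align}
Its velocity is $\phi:=\vec H+\frac12x^\perp$, and it is the gradient flow of $F(M):=\int_M\rho$, where $\rho:=(4\pi)^{-2}e^{-|x|^2/4}$. We write $x=(y,z)\in\R^3\times\R^2$ and suppose that $M_\tau$ converges to the cylinder $\Cy:=\{|z|=\sqrt2\}$. By \cite{CM15} this holds as soon as one tangent flow is $\Cy$ with multiplicity one.

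Gang \cite{Gang} showed that $M_\tau$ is then a graph over the region $|y|\le10\sqrt{\ln\tau}$, and that either it opens up quadratically at the rate $\tau^{-1}$, or it converges much faster. His proof starts from the quantitative estimates of \cite{CM15} and uses modulation equations, propagator estimates and a bootstrap.

Sun and Xue \cite{SX1} simplified the argument and treated all cylinders. They reach the radius $K\sqrt\tau$, with an error $\tau^{-2+\epsilon}$ in the first case and exponential decay in the second. Sz\'ekelyhidi \cite{Sz} gave a more quantitative version. These proofs also take their first decay rate from \cite{CM15}, and they enlarge the graphical region by alternating pseudolocality with a smoothing estimate. Bamler and Lai \cite{BL} do not need \cite{CM15}. Their PDE--ODI principle combines pseudolocality, an adapted radius and a moving gauge, and gives expansions of every order for ancient flows. All these works go beyond \cite{Gang} in directions that we do not pursue. Our aim is a short and complete route to the theorem of \cite{Gang}.

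The common obstacle is a circularity. Decay estimates need a large graphical region, to make the cutoff errors small, and a large graphical region needs decay estimates. We remove it with Lemma \ref{LM:point}: if the flow is $\delta$-close to a cylinder in the Gaussian $L^2$ sense for a bounded time, then it is a graph of size $\delta^{1-\epsilon}$, in every $C^k$ norm, out to the radius $20\sqrt{\ln(1/\delta)}$. The lemma assumes no graphical radius. Its proof rests on two facts. A truncation of $(|z|^2-2)^2$ is a subsolution on the whole hypersurface, graphical or not. And $F(\Cy)<2$, so that near the singularity a flow which lies close to a cylinder has only one sheet.

After this, nonlinear terms and cutoff errors are estimated by counting powers of $\delta$. We apply the lemma first to the cylinder along the principal axes of $M_\tau$. This gives a \L ojasiewicz inequality, and hence the rate $\tau^{-1+\epsilon}$. We then apply it to $\Cy$ itself, which reduces the theorem to a matrix Riccati equation. The loss of $\epsilon$ is harmless, because we expand one order further than the result requires.

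Several ingredients are borrowed. The truncated $L^2$ distance to a cylinder and its non-concentration are due to Sun, Wang and Xue \cite{SWX}; see also Ghosh \cite{Gh}. Pointwise bounds from off-centre monotonicity appear in \cite{LSS,Sz}, and the gain of radius by waiting goes back to Herrero and Vel\'azquez \cite{HV}. The inequality in Section \ref{sec:decay} is a version of that of Colding and Minicozzi \cite{CM15}, and deriving it from the second order Taylor expansion of $\phi$ is the method of Zhu \cite{Zhu}. A reference cylinder frozen over a time interval is used in a related setting in \cite{FH}. The Riccati analysis follows that of Filippas and Liu \cite{FL} for the semilinear heat equation. What we add is the direct proof of Lemma \ref{LM:point}, and the observation that this one lemma suffices for both stages.

The theorem is stated in Section \ref{sec:main}. Section \ref{sec:eff} contains the two main lemmas and the equation for the graph, from which we deduce the theorem in Section \ref{sec:proof}. The two lemmas are proved in Sections \ref{sec:point} and \ref{sec:decay}, and two elementary ones in the appendix.

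All estimates are meant for large $\tau$, and constants may depend on the flow. We write $X\lesssim Y$ for $X\le CY$. If $Y=Y(\tau)\to0$, then
\begin{align*}
X\preceq Y\quad\text{means that}\quad X\le C_\epsilon Y^{1-\epsilon}\ \text{ for every }\epsilon>0 .
\end{align*}
For functions of $(y,\theta)\in\R^3\times\mathbb{S}^1$ we put
\begin{align}
\langle g,h\rangle_\Ga:=\int_{\R^3}\int_0^{2\pi}gh\,e^{-\frac14|y|^2}d\theta\,dy,\qquad \|g\|_\Ga:=\langle g,g\rangle_\Ga^{1/2}.
\end{align}
The symbol $O_*(Y)$ stands for a number, matrix or function whose absolute value, operator norm or $\Ga$-norm is $\preceq Y$. Finally, $\partial^\alpha$ is any derivative in $(y,\theta)$, and $\langle y\rangle:=(1+|y|^2)^{1/2}$.

\section{Main Theorem}\label{sec:main}

The graph of a positive function $v(y,\theta)$ is the set of points $(y,v\cos\theta,v\sin\theta)$. We denote by $\mathbf 1$ the indicator function of $\{|y|\le10\sqrt{\ln\tau}\}$.

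\begin{theorem}\label{THM:main}
Suppose that $\lambda(\Sigma_0)<\infty$ and that $M_\tau\to\Cy$ locally smoothly, with multiplicity one. Then for large $\tau$ the part of $M_\tau$ in $\{|y|,|z|\le10\sqrt{\ln\tau}\}$ is the graph of a function $v(\cdot,\tau)$ over $|y|\le10\sqrt{\ln\tau}$, and exactly one of the following holds.

\medskip\noindent
\textbf{Case 1.} There is $l\in\{1,2,3\}$ such that, after a fixed rotation of $\R^3$,
\begin{align}\label{eq:profile}
v=\sqrt{\frac{2+b(\tau)\sum_{k=1}^ly_k^2}{2a(\tau)}}+\eta,\qquad b(\tau):=\frac1\tau+(l+3)\frac{\ln\tau}{\tau^2},
\end{align}
where
\begin{align}
|a(\tau)-\tfrac12|&\lesssim\tau^{-1},\label{eq:a}\\
\|\mathbf 1\,\eta\|_\Ga&\lesssim\tau^{-2},\label{eq:etaG}\\
\|\mathbf 1\,\partial^\alpha\eta\|_\infty&\preceq\tau^{-1}\quad\text{for every }\alpha.\label{eq:etaInf}
\end{align}
If $b(\tau)$ is replaced by $\tau^{-1}$, then \eqref{eq:a} and \eqref{eq:etaInf} still hold, and \eqref{eq:etaG} becomes
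\begin{align}\label{eq:log}
\tau^{-2}\ln\tau\lesssim\|\mathbf 1\,\eta\|_\Ga\lesssim\tau^{-2}\ln\tau .
\end{align}
The lower bound holds for every choice of $l$, of the rotation, and of a function $a$ satisfying \eqref{eq:a}.

\medskip\noindent
\textbf{Case 2.} For every $N$ and $\alpha$,
\begin{align}\label{eq:fast}
\|\mathbf 1\,\partial^\alpha(v-\sqrt2)\|_\infty\le C_{N,\alpha}\tau^{-N}.
\end{align}
\end{theorem}

The proof is given in Section \ref{sec:proof}. We compare the statement with Theorem 2.1 of \cite{Gang}.
\begin{itemize}
\item[(A)] The pointwise bounds asserted there, in both cases, are of order $\langle y\rangle^m(\ln\tau)^{-\frac{m+1}2}$ for $m+|\alpha|=3$ and $m\ge1$. The $\Ga$-norm bound asserted in Case 2 is $\tau^{-3}$. These follow at once from \eqref{eq:etaInf} and \eqref{eq:fast}.
\item[(B)] In \cite{Gang}, the estimate \eqref{eq:etaG} is asserted with $b=\tau^{-1}$. By \eqref{eq:log} this is false for every flow in Case 1, and such flows exist \cite{SX2}. The logarithm is lost in Lemma 4.2 of \cite{Gang}, since an error of order $\tau^{-3}$ in $b'=-b^2$ produces a term $\tau^{-2}\ln\tau$ in $b$. Such terms are known from formal expansions of the rotationally symmetric neckpinch \cite{EF} and from ancient flows \cite{BL}. Theorem \ref{THM:main} contains both possible repairs: \eqref{eq:etaG} keeps the rate, and \eqref{eq:log} keeps the profile.
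\end{itemize}

\section{The Effective Equations}\label{sec:eff}

By Huisken's monotonicity formula $\lambda(M_\tau)\le\lambda(\Sigma_0)$. In particular $\int_{M_\tau}e^{-|x|^2/16}\lesssim1$, and so
\begin{align}\label{eq:tail}
\int_{M_\tau\cap\{|x|\ge R\}}e^{\frac1{16}|x|^2}\rho\lesssim e^{-\frac18R^2}\quad\text{for all }R\ge0 .
\end{align}
It follows that $F(M_\tau)$ decreases to $F(\Cy)=\sqrt{2\pi/e}<1.6$.

Fix a smooth function $\Phi$ with $\Phi(q)=q^2$ for $|q|\le1$, $1\le\Phi(q)\le2$ for $|q|\ge1$, and $\Phi(q)=2$ for $|q|\ge2$. We measure the distance from a hypersurface $M$ to $\Cy$ by
\begin{align}
D(M):=\Big(\int_Mf\rho\Big)^{\frac12},\qquad f(x):=\Phi(|z|^2-2).
\end{align}
Suppose that for each large $\tau$ we are given a rotation $U_\tau$ of $\R^5$ and a number $\delta=\delta(\tau)$, with no regularity in $\tau$ required. We call the pair $(U_\tau,\delta)$ \emph{admissible} if $e^{-\tau}\le\delta\to0$ and
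\begin{align}\label{eq:adm}
\sup_{\tau-S\le\sigma\le\tau}D(U_\tau M_\sigma)\preceq\delta\quad\text{for every fixed }S>0 .
\end{align}
To such a pair we attach the radius
\begin{align}
R:=10\sqrt{\ln(1/\delta)},\qquad\text{so that}\quad e^{-R^2}=\delta^{100}.
\end{align}

\begin{lemma}\label{LM:point}
Let $(U_\tau,\delta)$ be admissible. For large $\tau$, the part of $U_\tau M_\tau$ in $\{|y|\le3R,\ |z|\le R\}$ is the graph of a function $v$ over $|y|\le3R$, and
\begin{align}\label{eq:point}
\sup_{|y|\le2R}|\partial^\alpha(v^2-2)|\preceq\delta\quad\text{for every }\alpha .
\end{align}
\end{lemma}

\begin{lemma}\label{LM:decay}
$D(M_\tau)\preceq\tau^{-1}$.
\end{lemma}

Lemma \ref{LM:point} is proved in Section \ref{sec:point}. Lemma \ref{LM:decay} is deduced from it, and from the computations below, in Section \ref{sec:decay}. In the rest of this section $(U_\tau,\delta)$ is any admissible pair.

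\subsection{The governing equation for $v^2-2$}

Let $\nu$ be the outer unit normal of the graph and $W:=(1+|\nabla_yv|^2+v^{-2}v_\theta^2)^{1/2}$. Computing the mean curvature in cylindrical coordinates gives
\begin{align}
\begin{split}\label{eq:v}
W\phi\cdot\nu={}&\Delta_yv+\frac{v_{\theta\theta}}{v^2}-\frac12y\cdot\nabla_yv+\frac v2-\frac1v\\
&-\frac1{W^2}\Big[v_iv_jv_{ij}+\frac{2v_iv_\theta v_{i\theta}}{v^2}+\frac{v_\theta^2v_{\theta\theta}}{v^4}+\frac{v_\theta^2}{v^3}\Big],
\end{split}
\end{align}
with summation over the $y$-derivatives $i,j$. When $U_\tau$ is constant, the left side is $\partial_\tau v$.

Put $q:=v^2-2$. Multiply \eqref{eq:v} by $2v$, and use $2vv_i=q_i$ and $2vv_{ij}=q_{ij}-2v_iv_j$, and the same identities for $\theta$. The result is $Lq$ plus a smooth function of $(q,\partial q,\partial^2q)$ alone, whose Taylor series begins with a quadratic term $Q_2$ and a cubic term $Q_3$. Here
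\begin{align}
L&=\Delta_y-\tfrac12y\cdot\nabla_y+\tfrac12\partial_\theta^2+1,\\
Q_2(q)&=-\tfrac14|\nabla_yq|^2-\tfrac18\partial_\theta^2(q^2),\label{eq:Q2}\\
Q_3(q)&=\tfrac18\big(q|\nabla_yq|^2-q_iq_jq_{ij}\big)\quad\text{if $q$ is independent of $\theta$}.\label{eq:Q3}
\end{align}
We will not need the explicit form of $Q_3$ for other $q$.

Let $\chi$ be a smooth cutoff function, equal to $1$ on $[0,1]$ and supported in $[0,2)$. Set
\begin{align}
\chi_R:=\chi(|y|/R),\qquad u:=\chi_R\,q .
\end{align}
By \eqref{eq:point} we have $\|\partial^\alpha u\|_\infty\preceq\delta$, and hence $Q_2(u)=O_*(\delta^2)$ and $Q_3(u)=O_*(\delta^3)$. Moreover
\begin{align}\label{eq:eff}
2\chi_RvW\,\phi\cdot\nu=Lu+Q_2(u)+Q_3(u)+O_*(\delta^4).
\end{align}
Indeed, on $|y|\le R$ this is Taylor's formula. On $|y|\ge R$ every term is bounded, and $\|1_{|y|\ge R}\|_\Ga\lesssim e^{-R^2/16}\le\delta^6$.

On the graph, the Gaussian area element is
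\begin{align}\label{eq:area}
(4\pi)^{-2}\,ve^{-\frac14v^2}W\cdot e^{-\frac14|y|^2}d\theta\,dy .
\end{align}
Together with \eqref{eq:tail} this gives
\begin{align}\label{eq:Du}
D(U_\tau M_\tau)\lesssim\|u\|_\Ga+\delta^6 .
\end{align}

\subsection{The neutral modes}

The operator $L$ is self-adjoint for $\langle\cdot,\cdot\rangle_\Ga$. An orthogonal basis of eigenfunctions consists of the Hermite polynomials of degree $j$ in $y$ times $\cos n\theta$ or $\sin n\theta$, with eigenvalue $1-\frac12(j+n^2)$. Thus the nonzero eigenvalues have modulus at least $\frac12$. Let $\Pi$ be the orthogonal projection onto $\ker L$, and write
\begin{align}
u=p+w,\qquad p:=\Pi u=h_B+\omega\cdot y,
\end{align}
where $B$ is a symmetric $3\times3$ matrix, $\Omega=(\Omega_1,\Omega_2)\in\R^3\times\R^3$, and
\begin{align*}
h_B:=y^TBy-2\tr B,\qquad \omega:=\Omega_1\cos\theta+\Omega_2\sin\theta .
\end{align*}
Clearly $|B|+|\Omega|\preceq\delta$. From \eqref{eq:Q2},
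\begin{align*}
Q_2(p)=-h_{B^2}-2\tr B^2+\tfrac14\big[h_B\,\omega\cdot y-4By\cdot\omega\big]-\tfrac14|\omega|^2-\tfrac18\partial_\theta^2(\omega\cdot y)^2 .
\end{align*}
The bracket is a Hermite polynomial of degree three in $y$. The last two terms consist of a constant and of second harmonics in $\theta$. Therefore
\begin{align}\label{eq:PiQ}
\Pi Q_2(p)=-h_{B^2}.
\end{align}

The next lemma, proved in the appendix, allows us to replace $u$ by an approximation inside $Q_2$ and $Q_3$.

\begin{lemma}\label{LM:lip}
Suppose that $\|\langle y\rangle^{-2}\partial^\alpha g\|_\infty+\|\langle y\rangle^{-2}\partial^\alpha h\|_\infty\preceq\delta$ for every $\alpha$, and that $g-h=O_*(\delta^\gamma)$ with $\gamma>0$. Then
\begin{align*}
Q_2(g)-Q_2(h)=O_*(\delta^{\gamma+1}),\qquad Q_3(g)-Q_3(h)=O_*(\delta^{\gamma+2}).
\end{align*}
\end{lemma}

In particular, for all large times or along any sequence of times,
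\begin{align}\label{eq:PiQu}
w=O_*(\delta^2)\quad\text{implies}\quad\Pi Q_2(u)=-h_{B^2}+O_*(\delta^3).
\end{align}

\section{Proof of the Main Theorem \ref{THM:main}}\label{sec:proof}

In this section $U_\tau$ is the identity. We first find the leading term of $u$, and then treat the two cases in turn.

\subsection{The leading term}

Suppose that $D(M_\tau)\preceq\tau^{-\gamma}$ for some $\gamma\ge1$. Then $\delta=\tau^{-\gamma}$ is admissible. Since $(\partial_\tau\chi_R)q$ is bounded and supported in $|y|\ge R$, \eqref{eq:eff} becomes
\begin{align}\label{eq:u}
\partial_\tau u=Lu+Q_2(u)+Q_3(u)+O_*(\delta^4).
\end{align}

If $g(\tau)\perp\ker L$ is bounded in the $\Ga$-norm and $\kappa>0$, then
\begin{align}\label{eq:gap}
(\partial_\tau-L)g=O_*(\tau^{-\kappa})\quad\text{implies}\quad g=O_*(\tau^{-\kappa}).
\end{align}
To see this, apply Duhamel's formula forward from a fixed time $\tau_0$ on the negative spectrum of $L$, and backward from infinity on the positive spectrum. It gives
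\begin{align*}
\|g(\tau)\|_\Ga\lesssim e^{-\frac\tau2}+\int_{\tau_0}^\infty e^{-\frac12|\tau-\sigma|}\|(\partial_\sigma-L)g(\sigma)\|_\Ga\,d\sigma .
\end{align*}

Applying $1-\Pi$ to \eqref{eq:u} and using \eqref{eq:gap}, and then applying $\Pi$ and using \eqref{eq:PiQu}, we obtain
\begin{align}\label{eq:ode}
w=O_*(\delta^2),\qquad B'=-B^2+O_*(\delta^3),\qquad\Omega'=O_*(\delta^3).
\end{align}
By Lemma \ref{LM:decay} we may take $\delta=\tau^{-1}$. Then $R=10\sqrt{\ln\tau}$, and Lemma \ref{LM:point} provides the graph asserted in the theorem. The equation for $B$ is solved by the following lemma, also proved in the appendix.

\begin{lemma}\label{LM:ric}
If a symmetric matrix $B(\tau)$ satisfies $B'=-B^2+O_*(\tau^{-3})$ on a half-line, then $B=\tau^{-1}P+O_*(\tau^{-2})$ for some orthogonal projection $P$.
\end{lemma}

Since $\Omega\to0$, we can integrate its equation from infinity. Altogether,
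\begin{align}\label{eq:lead}
B=\tau^{-1}P+O_*(\tau^{-2}),\qquad\Omega=O_*(\tau^{-2}),\qquad u=\tau^{-1}h_P+O_*(\tau^{-2}).
\end{align}

\subsection{The case $P=0$}

By \eqref{eq:lead} and \eqref{eq:Du}, the bound $D(M_\tau)\preceq\tau^{-\gamma}$ holds with $\gamma=2$. Whenever it holds for some $\gamma\ge2$, \eqref{eq:ode} with $\delta=\tau^{-\gamma}$ gives $\|w\|_\Ga+|B'|+|\Omega'|\preceq\tau^{-2\gamma}$. Integrating from infinity and using \eqref{eq:Du}, we find that it holds for $2\gamma-1$. So it holds for every $\gamma$, and Lemma \ref{LM:point} gives \eqref{eq:fast}.

\subsection{The case $P\neq0$}

We keep $\delta=\tau^{-1}$. Let $l$ be the rank of $P$, and rotate $\R^3$ so that
\begin{align*}
\xi:=y^TPy=y_1^2+\dots+y_l^2,\qquad h_P=\xi-2l .
\end{align*}
From \eqref{eq:Q2} and \eqref{eq:Q3},
\begin{align*}
Q_2(h_P)=-h_P-2l,\qquad Q_3(h_P)=\tfrac12\xi^2-(l+1)\xi .
\end{align*}
The polynomial $\xi^2-4(l+2)\xi+4l(l+2)$ is an eigenfunction of $L$ with eigenvalue $-1$. Hence $\Pi\xi^2=4(l+2)h_P$, and
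\begin{align}\label{eq:PiQ3}
\Pi Q_3(h_P)=(l+3)h_P .
\end{align}

We first improve the estimate for $w$. By \eqref{eq:lead} and Lemma \ref{LM:lip}, $Q_2(u)=-\tau^{-2}(h_P+2l)+O_*(\tau^{-3})$. As $L1=1$, it follows from \eqref{eq:u} that $(\partial_\tau-L)(w-2l\tau^{-2})=O_*(\tau^{-3})$. By \eqref{eq:gap},
\begin{align}\label{eq:w}
w=2l\tau^{-2}+O_*(\tau^{-3}).
\end{align}

For a constant $c$ we have $Q_2(p+c)=Q_2(p)+\frac c4\,\omega\cdot y$. Thus Lemma \ref{LM:lip}, \eqref{eq:lead} and \eqref{eq:w} give
\begin{align*}
Q_2(u)=Q_2(p)+O_*(\tau^{-4}),\qquad Q_3(u)=\tau^{-3}Q_3(h_P)+O_*(\tau^{-4}).
\end{align*}
We project \eqref{eq:u} onto $\ker L$ once more. By \eqref{eq:PiQ} and \eqref{eq:PiQ3},
\begin{align}\label{eq:ode2}
B'=-B^2+(l+3)\tau^{-3}P+O_*(\tau^{-4}),\qquad\Omega'=O_*(\tau^{-4}).
\end{align}
In particular $\Omega=O_*(\tau^{-3})$.

Put $Z:=B-\tau^{-1}P=O_*(\tau^{-2})$. Then
\begin{align*}
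Z'+\tau^{-1}(PZ+ZP)=(l+3)\tau^{-3}P+O_*(\tau^{-4}).
\end{align*}
Since $P$ is diagonal, the entry $(i,j)$ of this equation reads, with $m:=P_{ii}+P_{jj}\in\{0,1,2\}$,
\begin{align*}
(\tau^mZ_{ij})'=(l+3)\tau^{-1}P_{ij}+O_*(\tau^{m-4}).
\end{align*}
If $m=2$ we integrate forward and get $\tau^2Z_{ij}=(l+3)P_{ij}\ln\tau+O(1)$. If $m\le1$, then $P_{ij}=0$ and $\tau^mZ_{ij}\to0$, so integration from infinity gives $Z_{ij}=O_*(\tau^{-3})$. With $b$ as in \eqref{eq:profile}, we conclude that
\begin{align}\label{eq:final}
|B-bP|\lesssim\tau^{-2},\qquad\|u-b\,h_P\|_\Ga\lesssim\tau^{-2}.
\end{align}

It remains to take a square root. Define $a$ by $\frac1{2a}=1-lb$, so that \eqref{eq:a} holds. The profile $V$ in \eqref{eq:profile} then satisfies $V^2=2+b\,h_P-lb^2\xi$. On $|y|\le R$,
\begin{align*}
|\eta|\le|v^2-V^2|=|u-b\,h_P+lb^2\xi| ,
\end{align*}
and \eqref{eq:etaG} follows from \eqref{eq:final}. On the same set $v-\sqrt2$ and $V-\sqrt2$ are $\preceq\tau^{-1}$ together with all their derivatives, the former by \eqref{eq:point}. This is \eqref{eq:etaInf}.

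The same two arguments apply if we keep $a$ and replace $b$ by $\tau^{-1}$ in the profile. They give \eqref{eq:etaInf} and the upper bound in \eqref{eq:log}. For the lower bound, let
\begin{align*}
\tilde V^2=\frac{2+\tau^{-1}y^T\tilde Py}{2\tilde a},
\end{align*}
where $\tilde P$ is any orthogonal projection and $\tilde a$ satisfies \eqref{eq:a}. On $|y|\le R$ we have $|u+2-\tilde V^2|\le4|v-\tilde V|$, and the region $|y|\ge R$ contributes $O(\tau^{-6})$ to $\|u+2-\tilde V^2\|_\Ga$. Applying $\Pi$ to $u+2-\tilde V^2$ and using \eqref{eq:final}, we get
\begin{align*}
(l+3)\tau^{-2}\ln\tau=b-\tau^{-1}\le|bP-\tau^{-1}\tilde P|\lesssim\|\mathbf 1(v-\tilde V)\|_\Ga+\tau^{-2}.
\end{align*}
This proves \eqref{eq:log}. The two cases exclude each other, because in Case 1 we have $\|\mathbf 1(v-\sqrt2)\|_\Ga\gtrsim\tau^{-1}$. \qed

\section{Proof of Lemma \ref{LM:point}}\label{sec:point}

We use three classical results on smooth proper flows $N_t$ of finite entropy.
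\begin{itemize}
\item[(M)] \emph{Monotonicity} \cite{Hu}, \cite[Chapter 4]{Ec}. Let $g(x,t)\ge0$ be smooth and bounded, with bounded first and second derivatives, and let $(\partial_t-\Delta)g\le0$ along the flow. Then
\begin{align*}
(4\pi(t_0-t))^{-2}\int_{N_t}g\,e^{-\frac{|x-x_0|^2}{4(t_0-t)}}
\end{align*}
is nonincreasing in $t<t_0$, and it is at least $g(x_0,t_0)$ if $x_0\in N_{t_0}$.
\item[(C)] \emph{Brakke compactness} \cite[Section 7]{Il}. A sequence of flows on a common time interval, with uniformly bounded entropy, has a subsequence whose area measures converge weakly at every time. At almost every time the limit is rectifiable with integer multiplicity.
\item[(R)] \emph{Regularity} \cite{Wh}; see \cite[Section 2]{Ha} for this form, and \cite{EH} for the higher derivatives. There are $\epsilon_0>0$ and constants $C_j$ with the following property. If $F_{x,r}(N_{t-r^2})\le1+\epsilon_0$ whenever $|x-x_0|\le r$ and $t_0-r^2\le t\le t_0$, then the second fundamental form satisfies $|\nabla^jA|\le C_jr^{-1-j}$ on $N_{t_0}\cap\{|x-x_0|\le r/4\}$.
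\end{itemize}
For each $\tau$ we rotate the whole flow by $U_\tau$, and drop $U_\tau$ from the notation. No constant below depends on this rotation.

\subsection{The height estimate}

On $\Sigma_t$ consider $q:=\frac{|z|^2}{T-t}-2$, and write the unit normal as $\nu=(\nu_y,\nu_z)$. Along MCF we have $(\partial_t-\Delta)|z|^2=-2(2-|\nu_z|^2)=-2-2|\nu_y|^2$. Also $|\nabla|z|^2|^2=4|z|^2-4(z\cdot\nu_z)^2\ge4|z|^2|\nu_y|^2$. Hence
\begin{align*}
(T-t)(\partial_t-\Delta)q=q-2|\nu_y|^2,\qquad(T-t)|\nabla q|^2\ge4(q+2)|\nu_y|^2 .
\end{align*}
Where $|q|\le1$ it follows that
\begin{align*}
(T-t)(\partial_t-\Delta)q^2\le2q^2-(12q+16)|\nu_y|^2\le2q^2 .
\end{align*}
Where $|q|\ge1$, the function $(T-t)(\partial_t-\Delta)\Phi(q)$ is bounded and $\Phi(q)\ge1$. So for some constant $C_0$ the function $g=(T-t)^{C_0}\Phi(q)$ satisfies $(\partial_t-\Delta)g\le0$ on the whole flow.

Let $\sigma\in[\tau-1,\tau]$, let $x\in M_\sigma$ with $|x|\le5R$, and fix $S\ge8$. We apply (M) to $g$, centred at the spacetime point corresponding to $(x,\sigma)$, and go back to the rescaled time $\sigma-S$. With $x_0:=e^{-S/2}x$ this gives
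\begin{align*}
f(x)\le C_S\int_{M_{\sigma-S}}f(x')\,e^{-\frac{|x'-x_0|^2}{4(1-e^{-S})}}
\le C_S'\int_{M_{\sigma-S}}f(x')\,e^{\frac12|x_0||x'|}\rho(x').
\end{align*}
Here $|x_0|\le5e^{-S/2}R\le R/8$. So the factor $e^{\frac12|x_0||x'|}$ is at most $\delta^{-250e^{-S/2}}$ on $|x'|\le R$, and at most $e^{|x'|^2/16}$ on $|x'|\ge R$. By \eqref{eq:tail},
\begin{align*}
f(x)\le C_S''\Big(\delta^{-250e^{-S/2}}D(M_{\sigma-S})^2+\delta^{12}\Big).
\end{align*}
Since $S$ is arbitrary, \eqref{eq:adm} shows that $f(x)\preceq\delta^2$. That is, uniformly,
\begin{align}\label{eq:height}
\big||z|^2-2\big|\preceq\delta\quad\text{on }M_\sigma\cap\{|x|\le5R\},\quad\tau-1\le\sigma\le\tau .
\end{align}

\subsection{There is exactly one sheet}

The hypersurfaces $N_s:=\sqrt{-s}\,M_{\tau-\ln(-s)}$, $-2\le s\le-1$, form a MCF with $N_{-1}=M_\tau$. For large $\tau$,
\begin{align}\label{eq:dens}
F_{x,r}(N_s)\le1.6\quad\text{if }|x|\le5R,\ \ 0<r\le1,\ \ -2\le s\le-1 .
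\end{align}
To see this, fix $t_1<T$ with $F_{0,\sqrt{T-t_1}}(\Sigma_{t_1})<1.6$. By continuity $F_{x_0,\sqrt{t_0-t_1}}(\Sigma_{t_1})<1.6$ for all $(x_0,t_0)$ near $(0,T)$. In the original variables, the kernel in \eqref{eq:dens} is centred at $(e^{-\tau/2}x,\ T+e^{-\tau}(s+r^2))$. This point tends to $(0,T)$, because $R\le10\sqrt\tau$. So \eqref{eq:dens} follows from (M) with $g=1$.

Now take any $\tau_i\to\infty$ and any points $(y_i,z_i)\in M_{\tau_i}$ of norm at most $4R$. Let $N^i_s$ be the corresponding flows, translated by $-(y_i,0)$. We claim that a subsequence of $N^i_{-1}$ converges to $\Cy$ locally smoothly, with multiplicity one.

By (C) we may assume that $N^i_s$ converges to a measure $\mu_s$ for each $s$. By the entropy bound, $F_{x,r}(N^i_s)\to F_{x,r}(\mu_s)$ locally uniformly in $x$ and $r>0$. By \eqref{eq:height}, $\mu_s$ is supported in $\sqrt{-s}\,\Cy$. For almost every $s$ its multiplicity is an integer, which is at most $1.6$ by \eqref{eq:dens} with $r\to0$. For such $s$, therefore, $\mu_s$ is at most the area measure of $\sqrt{-s}\,\Cy$.

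Choose $r<\frac12$ so small that all Gaussian areas of these cylinders at scales up to $2r$ are below $1+\frac12\epsilon_0$. Choose one of the times just described in $(-1-4r^2,-1-2r^2)$. By (M), starting from that time, the flows $N^i$ satisfy the hypothesis of (R) for large $i$, with $t_0=-1$ and with $x_0$ in any given compact set. So a subsequence of $N^i_{-1}$ converges locally smoothly to an open and closed subset of $\Cy$. The limit is not empty, because $(0,z_i)\in N^i_{-1}$ and $|z_i|\to\sqrt2$. Its multiplicity is one by \eqref{eq:dens}. This proves the claim.

As the sequences were arbitrary, the following holds for each $j$ and all large $\tau$. If $(y_0,z_0)\in M_\tau$ has norm at most $4R$, then $M_\tau\cap\{|y-y_0|\le1,\ |z|\le2\}$ is a graph over $|y-y_0|\le1$, with $\|v^2-2\|_{C^j}\le1$. Now $M_\tau$ has a point of norm less than $2$, and by \eqref{eq:height} it has no point with $|x|\le5R$ and $|z|\ge2$. Moving outward in unit steps, we obtain the asserted graph over $|y|\le3R$.

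Finally, interpolation over the same unit balls gives
\begin{align*}
\|v^2-2\|_{C^k}\le C_j\|v^2-2\|_{C^0}^{1-k/j}\quad\text{for }k<j .
\end{align*}
Since $j$ is arbitrary, \eqref{eq:height} implies \eqref{eq:point}. \qed

\section{Proof of Lemma \ref{LM:decay}}\label{sec:decay}

Write $\|\phi\|^2:=\int_{M_\tau}|\phi|^2\rho$. For a bounded smooth function $g$ on $\R^5$ with bounded Euclidean gradient $\bar\nabla g$, the first variation formula gives, in the integrated sense,
\begin{align*}
\frac{d}{d\tau}\int_{M_\tau}g\rho=\int_{M_\tau}\big(\bar\nabla g\cdot\phi-g|\phi|^2\big)\rho .
\end{align*}
For $g=1$ this is $\frac d{d\tau}F(M_\tau)=-\|\phi\|^2$. For $g=f$ we have $|\bar\nabla f|\lesssim\sqrt f$ and $f\le2$, and so $|\frac d{d\tau}D^2|\lesssim D\|\phi\|+\|\phi\|^2$. The same holds after any fixed rotation $U$. Integrating and absorbing the supremum of $D$, we find
\begin{align}\label{eq:move}
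\sup_{\tau_1\le\sigma\le\tau_2}D(UM_\sigma)\lesssim D(UM_{\tau_2})+\int_{\tau_1}^{\tau_2}\|\phi\|+\Big(\int_{\tau_1}^{\tau_2}\|\phi\|^2\Big)^{\frac12}.
\end{align}

Since \eqref{eq:adm} involves earlier times, we add a memory term to $F$. Fix $\tau_0$ and define
\begin{align*}
J(\tau):=\int_{\tau_0}^\tau e^{\sigma-\tau}\|\phi(\sigma)\|^2d\sigma,\qquad
\En:=F(M_\tau)-F(\Cy)+\tfrac12\big(J+e^{-\tau}\big).
\end{align*}
Then $\En$ is positive, locally absolutely continuous and tends to zero. Almost everywhere,
\begin{align}
-2\En'=\psi^2,\qquad\text{where}\quad\psi:=\big(\|\phi\|^2+J+e^{-\tau}\big)^{\frac12}.
\end{align}
We claim that for each $\beta\in(\frac13,\frac12)$,
\begin{align}\label{eq:loj}
\psi\ge\En^{2\beta}\quad\text{for all large }\tau .
\end{align}

The claim gives $-2\En'\ge\En^{4\beta}$, so that $\En\lesssim\tau^{-1/(4\beta-1)}$. Letting $\beta\to\frac13$ we obtain $\int_\tau^\infty\|\phi\|^2\le\En\preceq\tau^{-3}$. The Cauchy--Schwarz inequality on the intervals $[2^k\tau,2^{k+1}\tau]$ then gives $\int_\tau^\infty\|\phi\|\preceq\tau^{-1}$. Lemma \ref{LM:decay} follows from \eqref{eq:move} with $U$ the identity, $\tau_1=\tau$ and $\tau_2\to\infty$.

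\subsection{Proof of \eqref{eq:loj}}

We first choose the rotation. The symmetric matrix $\int_{M_\tau}xx^T\rho$ tends to $F(\Cy)\operatorname{diag}(2,2,2,1,1)$. So the invariant subspace belonging to its three largest eigenvalues tends to $\R^3\times\{0\}$. Let $U_\tau$ be rotations, tending to the identity, which carry this subspace onto $\R^3\times\{0\}$. Then
\begin{align}\label{eq:axes}
\int_{U_\tau M_\tau}y_kz_j\,\rho=0\quad\text{for all }k,j .
\end{align}
Put
\begin{align}\label{eq:delta}
\delta:=D(U_\tau M_\tau)+\En^\beta .
\end{align}
Then $e^{-\tau}\le\delta\to0$ and $\int_{\tau-S}^\tau\|\phi\|^2\le e^SJ\le2e^S\delta^2$. By \eqref{eq:move} the pair $(U_\tau,\delta)$ is admissible, and Section \ref{sec:eff} applies to it.

The density in \eqref{eq:area} has the expansion
\begin{align*}
ve^{-\frac14v^2}W=\sqrt{2/e}\,\Big[1+\tfrac1{16}\big(|\nabla_yq|^2+\tfrac12q_\theta^2-q^2\big)+O\big(|q|^3+|\partial q|^3\big)\Big],
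\end{align*}
and on the graph $z=\sqrt2\,\big(1+\frac q4+O(q^2)\big)(\cos\theta,\sin\theta)$. We integrate over $|y|\le R$ and discard the rest of the hypersurface by \eqref{eq:tail}. The integrals in \eqref{eq:axes} are then a fixed positive multiple of the entries of $\Omega$, up to $O_*(\delta^2)$. In $F$ we integrate the quadratic term by parts. Thus, for a constant $c$,
\begin{align}\label{eq:expand}
\Omega=O_*(\delta^2),\qquad F(M_\tau)-F(\Cy)=-c\,\langle u,Lu\rangle_\Ga+O_*(\delta^3).
\end{align}

Suppose now that \eqref{eq:loj} fails along a sequence of times tending to infinity. All the remaining estimates are along this sequence. By \eqref{eq:area}, the left side of \eqref{eq:eff} has $\Ga$-norm $\lesssim\|\phi\|$, and $\|\phi\|\le\psi<\En^{2\beta}\le\delta^2$. Hence
\begin{align}\label{eq:ell}
\|Lu+Q_2(u)\|_\Ga\lesssim\En^{2\beta}+\delta^{5/2}.
\end{align}
In particular $Lu=O_*(\delta^2)$, and by the spectral gap $w=O_*(\delta^2)$. We apply $\Pi$ in \eqref{eq:ell}. As $\Pi Lu=0$ and $B$ is symmetric, \eqref{eq:PiQu} gives
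\begin{align*}
|B|^2\lesssim\|h_{B^2}\|_\Ga\lesssim\En^{2\beta}+\delta^{5/2}.
\end{align*}
We have now bounded $w$, $\Omega$ and $B$, and \eqref{eq:Du} yields $D(U_\tau M_\tau)\lesssim\En^\beta+\delta^{5/4}$. In view of \eqref{eq:delta} and $\delta\to0$, this means that $\delta\lesssim\En^\beta$. On the other hand, by \eqref{eq:expand},
\begin{align*}
\En\le F(M_\tau)-F(\Cy)+\psi^2\lesssim\|u\|_\Ga\|Lu\|_\Ga+O_*(\delta^3)\preceq\delta^3 .
\end{align*}
Thus $\En\preceq\En^{3\beta}$. This is impossible, since $3\beta>1$ and $0<\En\to0$. \qed

\appendix
\section{Proof of Lemmata \ref{LM:lip} and \ref{LM:ric}}

\begin{proof}[Proof of Lemma \ref{LM:lip}]
Put $k:=g-h$. Since $Q_2$ and $Q_3$ are homogeneous polynomials in the derivatives of order at most two, it suffices to show that $\mathcal Ak=O_*(\delta^\gamma)$ for $\mathcal A:=\langle y\rangle^4\partial^\alpha$. Let $\mathcal A^*$ be the formal $\Ga$-adjoint. Then $\mathcal A^*\mathcal A$ is a symmetric differential operator with polynomial coefficients. So the numbers $m_j:=\|(\mathcal A^*\mathcal A)^jk\|_\Ga$ satisfy $m_j\le C_j$ and, by the Cauchy--Schwarz inequality, $m_j^2\le m_{j-1}m_{j+1}$. Therefore, for every $j\ge1$,
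\begin{align*}
\|\mathcal Ak\|_\Ga^2\le m_0m_1\le m_0^{2-1/j}m_j^{1/j}.
\end{align*}
As $m_0\preceq\delta^\gamma$ and $j$ is arbitrary, the assertion follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LM:ric}]
Fix $\gamma\in(0,1)$. As a function of $s=\ln\tau$, the matrix $Y:=\tau B$ satisfies $\dot Y=Y-Y^2+O(e^{-\gamma s})$. Each of its ordered eigenvalues $\kappa$ is locally Lipschitz. Comparing $Y(s+h)$ with $Y+h(Y-Y^2)$ by Weyl's inequality, we get
\begin{align}\label{eq:kappa}
\dot\kappa=\kappa(1-\kappa)+O(e^{-\gamma s})\quad\text{almost everywhere}.
\end{align}
Every level other than $0$ and $1$ can eventually be crossed in one direction only. So $\kappa$ has a limit in $[-\infty,\infty]$. The limit is not $+\infty$, since eventually $\dot\kappa<0$ where $\kappa\ge2$. It is not $-\infty$, since then $\dot\kappa\le-\kappa^2$ would force blowup in finite time. By \eqref{eq:kappa} it is therefore $0$ or $1$.

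If the limit is $1$, regard \eqref{eq:kappa} as a linear equation for $\kappa-1$ with coefficient $-\kappa\to-1$, and integrate forward. If it is $0$, regard it as a linear equation for $\kappa$ with coefficient $1-\kappa\to1$, and integrate from infinity. In both cases $\kappa(1-\kappa)=O(e^{-\gamma s})$. Hence $Y-Y^2$ and $\dot Y$ are $O(e^{-\gamma s})$, and $Y=P+O(\tau^{-\gamma})$ with $P=P^T=P^2$. Since $\gamma<1$ was arbitrary, the lemma follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} R. H. Bamler and Y. Lai, The PDE-ODI principle and cylindrical mean curvature flows, arXiv:2512.25050.
\bibitem{CM12} T. H. Colding and W. P. Minicozzi II, Generic mean curvature flow I; generic singularities, Ann. of Math. 175 (2012).
\bibitem{CM15} T. H. Colding and W. P. Minicozzi II, Uniqueness of blowups and \L ojasiewicz inequalities, Ann. of Math. 182 (2015).
\bibitem{Ec} K. Ecker, \emph{Regularity theory for mean curvature flow}, Birkh\"auser, 2004.
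\bibitem{EH} K. Ecker and G. Huisken, Interior estimates for hypersurfaces moving by mean curvature, Invent. Math. 105 (1991).
\bibitem{EF} J. Eggers and M. A. Fontelos, The role of self-similarity in singularities of PDE's, arXiv:0812.1339.
\bibitem{FH} H. Fang and Y. Han, Uniqueness of tangent flows in mean curvature flow (II): cylinders over smooth minimal cones, arXiv:2611.36928.
\bibitem{FL} S. Filippas and W. Liu, On the blowup of multidimensional semilinear heat equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993).
\bibitem{Gang} Zhou Gang, On the dynamics of formation of generic singularities of mean curvature flow, arXiv preprint, first posted August 2017.
\bibitem{Gh} S. Ghosh, Cylindrical tangent flows in mean curvature flow, arXiv:2508.05517.
\bibitem{Ha} R. Haslhofer, Lectures on mean curvature flow, arXiv:1406.7765.
\bibitem{HV} M. A. Herrero and J. J. L. Vel\'azquez, Blow-up behaviour of one-dimensional semilinear parabolic equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993).
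\bibitem{Hu} G. Huisken, Asymptotic behavior for singularities of the mean curvature flow, J. Differential Geom. 31 (1990).
\bibitem{Il} T. Ilmanen, Elliptic regularization and partial regularity for motion by mean curvature, Mem. Amer. Math. Soc. 108 (1994).
\bibitem{LSS} J. D. Lotay, F. Schulze and G. Sz\'ekelyhidi, Neck pinches along the Lagrangian mean curvature flow of surfaces, arXiv preprint, 2022.
\bibitem{SWX} A. Sun, Z. Wang and J. Xue, Passing through nondegenerate singularities in mean curvature flows, arXiv:2501.16678.
\bibitem{SX1} A. Sun and J. Xue, Mean curvature flows with cylindrical singularities I: the normal forms and nondegeneracy, arXiv:2210.00419.
\bibitem{SX2} A. Sun and J. Xue, Mean curvature flows with cylindrical singularities II: stability and genericity, arXiv:2609.19390.
\bibitem{Sz} G. Sz\'ekelyhidi, Mean convex flows with surgery, arXiv:2606.00964.
\bibitem{Wh} B. White, A local regularity theorem for mean curvature flow, Ann. of Math. 161 (2005).
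\bibitem{Zhu} J. J. Zhu, \L ojasiewicz inequalities, uniqueness and rigidity for cylindrical self-shrinkers, arXiv:2011.01633.
\end{thebibliography}

\end{document}
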